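\documentclass[reqno,11pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\usepackage[pdfborder={0 0 0}]{hyperref}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\X}{{\rm X}}
\newcommand{\Y}{{\rm Y}}
\newcommand{\Z}{{\rm Z}}
\newcommand{\sfd}{{\sf d}}
\newcommand{\mm}{\mathfrak m}
\newcommand{\h}{{\sf h}}
\newcommand{\HH}{\mathcal H}
\newcommand{\LL}{\mathcal L}
\newcommand{\RCD}{{\sf RCD}}
\newcommand{\CD}{{\sf CD}}
\newcommand{\ncRCD}{{\sf ncRCD}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\d}{{\rm d}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\restr}[1]{\lower3pt\hbox{$|_{#1}$}}
\newcommand{\step}[1]{\par\smallskip\noindent\underline{#1}\ }
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

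\title{A short proof of volume convergence and of the dimension gap\\ for $\RCD$ spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of three theorems of De Philippis and Gigli on $\RCD(K,N)$ spaces: the continuity of $\HH^N$, the dimension gap, and the stability of non-collapsed spaces under Gromov-Hausdorff convergence.

The lower bound on the volume comes from one integration by parts and the compactness theorem in $BV(\R^N)$. The rectifiability theory of $\RCD$ spaces is not used.
\end{abstract}

\tableofcontents

\section{Introduction}

Colding \cite{Col} proved that the volume is continuous under Gromov-Hausdorff convergence of $N$-dimensional manifolds with Ricci curvature uniformly bounded from below. Cheeger and Colding \cite{CC} extended this to singular limits, and showed that if the volume collapses then the Hausdorff dimension drops by at least one.

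The synthetic setting for these results is the class of $\RCD(K,N)$ spaces, i.e.\ of the $\CD(K,N)$ spaces of Lott-Villani and Sturm \cite{LV,St} whose Sobolev space $W^{1,2}$ is Hilbert \cite{AGS,Gig}. As usual, reference measures are assumed to have full support. Following De Philippis and Gigli \cite{DPG}, an $\RCD(K,N)$ space is called \emph{non-collapsed}, or $\ncRCD(K,N)$, when its measure is the Hausdorff measure $\HH^N$. The main result of their paper is the following, see \cite[Theorem 1.2]{DPG}. Throughout, $K\in\R$ and $N\in[1,\infty)$.

\begin{theorem}[Non-collapsed and collapsed convergence]\label{thm:stab}
Suppose that the $\ncRCD(K,N)$ spaces $(\X_n,\sfd_n,x_n)$ converge to $(\X,\sfd,x)$ in the pointed Gromov-Hausdorff sense. Then the limit $a:=\lim_n\HH^N(B_1(x_n))$ exists, and:
\begin{itemize}
\item[i)] if $a>0$, then $\X$ is $\ncRCD(K,N)$ and $(\X_n,\sfd_n,\HH^N,x_n)\to(\X,\sfd,\HH^N,x)$ in the pointed measured Gromov-Hausdorff sense;
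\item[ii)] if $a=0$, then $\dim_\HH(\X)\le N-1$.
\end{itemize}
\end{theorem}

It rests on two statements in which the reference measure is arbitrary, see \cite[Theorems 1.3, 1.4 and Corollary 1.5]{DPG}.

\begin{theorem}[Continuity of $\HH^N$]\label{thm:cont}
Fix $R\ge0$. On the class of closed balls of radius $R$ in $\RCD(K,N)$ spaces, $\HH^N$ is finite and continuous with respect to the Gromov-Hausdorff distance.
\end{theorem}

\begin{theorem}[Dimension gap]\label{thm:gap}
Let $\X$ be an $\RCD(K,N)$ space. If $\HH^N(\X)>0$, then $N$ is an integer and $\dim_\HH(\X)=N$. Otherwise $\dim_\HH(\X)\le\lceil N\rceil-1$.
\end{theorem}

The purpose of this note is to give a short proof of these three theorems.

\bigskip

The difficult point is that an almost Euclidean ball has at least almost Euclidean volume. To see this one maps the ball to $\R^N$ and shows that the image misses little measure. On manifolds, this follows either from Colding's covering argument or from degree theory \cite{Che}; see also \cite{CMT}. An $\RCD$ space is not a manifold in general, and \cite{DPG} adapts the covering argument, combining it with a maximal function estimate and with the almost splitting via excess theorem of Mondino and Naber \cite{MN}. The passage to general limits then uses the rectifiability theorem of \cite{MN} and the absolute continuity of the measure in charts \cite{KM,GP}, which depends on the theorem of De Philippis and Rindler \cite{DPR}. A quantitative estimate was later proved in \cite{BMS}, taking the theory of \cite{DPG} as its starting point.

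We replace all of this by two propositions.

The first, Proposition \ref{prop:vol}, is the volume bound. If $\X_n\to\R^N$, running the heat flow for a small fixed time produces almost $1$-Lipschitz maps $u_n:\X_n\to\R^N$. We push forward the reference measure, weighted by a cut-off and by the Gram determinant of $u_n$. The resulting measures have densities bounded in $BV$, so these densities converge in $L^1$ and not only weakly. Hence the images of the $u_n$ asymptotically cover the set where the limit density is positive.

The second, Proposition \ref{prop:blow}, says that if a subset of an $\RCD(K,N)$ space has dimension larger than $N-1$, then $\R^N$ is a blow-up with base points in that subset. We apply it to the set where a limit of the measures $\HH^N$ has density below $1$. This single application yields both the continuity of $\HH^N$ and the dimension gap.

From the $\RCD$ theory we use only the Brunn-Minkowski inequality, compactness, the splitting theorem, and the regularity and stability of the heat flow. The facts about the heat flow hold on all $\RCD(K,\infty)$ spaces. All these results predate \cite{DPG}, and they are stated below.

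\bigskip

Several of the ideas have earlier sources. The integration by parts in Lemma \ref{le:bv} is Malliavin's \cite{Mal}, see also \cite{BH}. Push-forwards of this kind are studied on $\RCD$ spaces in \cite{GP} and, for one function, in \cite{GM}, and for general Dirichlet forms in \cite{EM,CM}. The upgrade from weak to strong convergence is in the spirit of Allard's strong constancy lemma \cite{All}. A sharp Lipschitz bound for harmonic splitting maps is due to Cheeger and Naber \cite{CN}. Section \ref{se:blow} is a shortened form of the Federer-type dimension reduction in \cite[Section 3]{CC} and \cite[Section 3.2]{DPG}, with the difference that a prescribed subset is carried through the induction. The identity $\HH^N=\mm/\vartheta$, which we recover along the way, is used in \cite{DPG} to obtain upper semicontinuity. What is new here, to our knowledge, is the proof of the volume bound by $BV$ compactness and the use of dimension reduction in place of rectifiability.

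\section{Euclidean limits}

\subsection{Convergence and volume comparison}

In this section we fix the notation and recall the geometric tools. The measure $\HH^N$ is normalized so that $\HH^N=\LL^N$ on $\R^N$ for integer $N$, and $\omega_N:=\pi^{N/2}/\Gamma(1+N/2)$. An $\RCD(K,N)$ space is proper and geodesic. The condition is unaffected by multiplying the measure by a positive constant, and becomes weaker when $K$ decreases or $N$ increases.

We always realize the pointed Gromov-Hausdorff (pGH) convergence $(\X_n,x_n)\to(\X,x)$ in a proper metric space $(\Z,\sfd)$. Thus all the spaces are closed subsets of $\Z$, $x_n\to x$, and $\bar B^{\X_n}_R(x_n)\to\bar B^\X_R(x)$ in the Hausdorff distance for every $R$. Weak convergence of measures, written $\rightharpoonup$, is in duality with $C_c(\Z)$. The measured convergence (pmGH) requires in addition that $\mm_n\rightharpoonup\mm$.

\medskip\noindent
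\emph{Compactness} \cite{St,AGS,EKS,GMS}. Let $(\X_n,\sfd_n,\mm_n,x_n)$ be $\RCD(K_n,N)$ spaces with $K_n\to K$ and $\mm_n(B_1(x_n))=1$. Then a subsequence converges in the pGH sense to some $(\X,\sfd,x)$. Along any such subsequence the measures $\mm_n$ are weakly precompact, and each limit $\mm$ makes $(\X,\sfd,\mm)$ an $\RCD(K,N)$ space.

\medskip\noindent
\emph{Splitting} \cite{Split}. If an $\RCD(0,N)$ space contains a line, then it is isomorphic, as a metric measure space, to a product $\R\times\X'$ in which the line is a fibre $\R\times\{x'\}$. Here $\X'$ is a point if $N<2$ and is $\RCD(0,N-1)$ otherwise. In particular, a measure that makes the Euclidean space $\R^N$ an $\RCD(0,N)$ space is translation invariant, hence a multiple of $\LL^N$.

\medskip\noindent
\emph{Volume comparison.} Let $(\X,\sfd,\mm)$ be $\RCD(K,N)$ where, without loss of generality, $K<0$. Put $\kappa:=\sqrt{-K/N}$ and $v(r):=\omega_N(\sinh(\kappa r)/\kappa)^N$. For $p\in\X$, $R>0$ and $t\in(0,1)$ let
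\[
G_{t,R}(p):=\big\{\gamma_t\ :\ \gamma:[0,1]\to\X\text{ is a geodesic},\ \gamma_0=p,\ \gamma_1\in\bar B_R(p)\big\}.
\]
This is a compact subset of $\bar B_{tR}(p)$. The Brunn-Minkowski inequality \cite[II, Proposition 2.1]{St} between $\bar B_\eps(p)$ and $\bar B_R(p)$ gives, as $\eps\downarrow0$, the measure contraction inequality
\begin{equation}\label{eq:mcp}
\mm(G_{t,R}(p))\ge\frac{v(tR)}{v(R)}\,\mm(\bar B_R(p)).
\end{equation}
In particular we have the Bishop-Gromov inequality: $r\mapsto\mm(\bar B_r(p))/v(r)$ is non-increasing. It follows that $\mm$ is locally doubling, that spheres are $\mm$-negligible, and that the density
\[
\vartheta(p):=\lim_{r\downarrow0}\frac{\mm(B_r(p))}{\omega_Nr^N}=\sup_{r>0}\frac{\mm(B_r(p))}{v(r)}\in(0,\infty]
\]
is well defined and lower semicontinuous.

By the classical density theorem \cite[Theorem 2.4.3]{AT}, for a Borel set $A$ and $c\in(0,\infty)$ we have $\mm(A)\ge c\,\HH^N(A)$ if $\vartheta\ge c$ on $A$, and $\mm(A)\le2^Nc\,\HH^N(A)$ if $\vartheta\le c$ on $A$. Decomposing $\X$ according to the size of $\vartheta$, and with the convention $1/\infty=0$, we obtain
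\begin{equation}\label{eq:dens}
\HH^N\le\frac1\vartheta\,\mm\qquad\text{and}\qquad\mm\restr{\{\vartheta<\infty\}}\ll\HH^N.
\end{equation}
Since $1/\vartheta$ is locally bounded, $\HH^N$ is finite on bounded sets and does not charge spheres.

\subsection{Volume of almost Euclidean balls}

In this section we prove the lower bound on the volume. We start by recalling three properties of the heat flow $\h_t$ on an $\RCD(-1,N)$ space. We denote by $C(t)$ a constant depending only on $t>0$.

First, $\h_t$ acts linearly on bounded Borel functions, does not increase the supremum norm, and satisfies
\begin{equation}\label{eq:lip}
\Lip(\h_tf)\le e^t\Lip(f),\qquad\Lip(\h_tf)\le C(t)\|f\|_\infty,
\end{equation}
see \cite[Section 6]{AGS} and \cite{AGMR}.

Second, let $f\in L^2\cap L^\infty$ and $u:=\h_tf$. By the spectral theorem, $u$ and $\Delta u$ have $W^{1,2}$ norms at most $C(t)\|f\|_{L^2}$. The Bochner inequality tested against $|\nabla u|^2$, see \cite[Lemma 3.2]{Sav}, shows that $|\nabla u|^2\in W^{1,2}$ with
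\[
\int\big|\nabla|\nabla u|^2\big|^2\,\d\mm\le2\int\big(|\nabla u|^4+|\nabla u|^3|\nabla\Delta u|\big)\,\d\mm.
\]
Together with \eqref{eq:lip} this gives
\begin{equation}\label{eq:boch}
\|\Delta u\|_{L^2}\le C(t)\|f\|_{L^2},\qquad\big\||\nabla u|^2\big\|_{W^{1,2}}\le C(t)\|f\|_\infty\|f\|_{L^2}.
\end{equation}

Third, the heat flow is stable. For a map $u=(u^1,\dots,u^N)$ we write $A(u):=(\la\nabla u^i,\nabla u^j\ra)_{i,j}$ for its Gram matrix. Suppose that $\X_n\to\X$ in the pmGH sense and that $F\in C_c(\Z;\R^N)$. Let $u_n$ and $u$ be $\h_tF$, computed componentwise on $\X_n$ and on $\X$ respectively. Then $u_n\to u$ strongly in $W^{1,2}$ and $A(u_n)\to A(u)$ strongly in $L^1$, by \cite[Corollary 5.5 and Theorem 5.7]{AH}, which build on \cite{GMS}. These sequences are uniformly bounded by \eqref{eq:lip}, so sums and products pass to the limit \cite[Proposition 3.3]{AH}. Approximating by polynomials, we get
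\begin{equation}\label{eq:stab}
\Phi(u_n,A(u_n))\,\mm_n\rightharpoonup\Phi(u,A(u))\,\mm\qquad\text{for every continuous function }\Phi.
\end{equation}

The key estimate is the following.

\begin{lemma}[$BV$ bound for the push-forward]\label{le:bv}
Let $N\in\N$, let $(\X,\sfd,\mm)$ be an $\RCD$ space, $x\in\X$ and $\varphi:=(1-\sfd(\cdot,x))^+$. Let $u:\X\to\R^N$ be bounded and Lipschitz with components in $D(\Delta)$, and assume that $A:=A(u)$ has entries in $W^{1,2}$. If
\[
\Lip(u),\quad\|\Delta u\|_{L^2},\quad\|\nabla A\|_{L^2},\quad\mm(\bar B_1(x))
\]
are all at most $L$, then $\nu:=u_*(\varphi\det A\,\mm)$ has a density $\rho$ with respect to $\LL^N$, and $\|\rho\|_{BV(\R^N)}\le C(N,L)$.
\end{lemma}

\begin{proof}
Let $M$ be the adjugate of $A$, so that $MA=(\det A)\,{\rm Id}$. Its entries are polynomials in those of $A$, hence $|M|\le C(N,L)$ and $|\nabla M|\le C(N,L)|\nabla A|$. For $\psi\in C_c^\infty(\R^N)$ the chain rule gives
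\[
\sum_jM_{ij}\la\nabla(\psi\circ u),\nabla u^j\ra=\sum_{j,k}M_{ij}A_{jk}\,(\partial_k\psi)\circ u=\det A\ (\partial_i\psi)\circ u.
\]
We multiply by $\varphi$ and integrate by parts:
\[
\int\partial_i\psi\,\d\nu=-\sum_j\int\psi\circ u\,\Big(\la\nabla(\varphi M_{ij}),\nabla u^j\ra+\varphi M_{ij}\Delta u^j\Big)\,\d\mm.
\]
By the Cauchy-Schwarz inequality on $\bar B_1(x)$, the right-hand side is at most $C(N,L)\|\psi\|_\infty$ in absolute value. So $\nu$ and its distributional derivatives are measures of mass at most $C(N,L)$. The mollifications of $\nu$ are then bounded in $W^{1,1}$ by such a constant, and the claim follows.
\end{proof}

\begin{proposition}[Volume of almost Euclidean balls]\label{prop:vol}
Let $N\in\N$ and let $(\X_n,\sfd_n,\mm_n)$ be $\RCD(K_n,N)$ spaces with $K_n\to0$. If $(\X_n,x_n)\to(\R^N,0)$ in the pGH sense, then
\[
\liminf_{n\to\infty}\HH^N(\bar B_1(x_n))\ge\omega_N.
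\]
\end{proposition}

\begin{proof}
Passing to a subsequence, we may assume that the $\liminf$ is a limit and that $K_n\ge-1$. By compactness and splitting we may also assume, after multiplying the measures by constants, that $\mm_n\rightharpoonup\LL^N$.

\step{Step 1: almost $1$-Lipschitz maps.}
Define $F:\R^N\to\R^N$ by $F(y):=y$ for $|y|\le2$ and $F(y):=(4-|y|)^+y/|y|$ otherwise. This map is $1$-Lipschitz. Extend it to an element of $C_c(\Z;\R^N)$. Then
\[
\eps_n:=\sup_{y,z\in\X_n}\big(|F(y)-F(z)|-\sfd(y,z)\big)\to0.
\]
Indeed, pairs $y_n,z_n\in\X_n$ for which the bracket is positive stay in a bounded set, and their limit points lie in $\R^N$, where $F$ is $1$-Lipschitz.

Fix $t>0$ and let $u_n:=\h_tF$ on $\X_n$ and $u:=\h_tF$ on $\R^N$. We claim that
\begin{equation}\label{eq:sharp}
\Lip(u_n)\le e^t+C(t)\eps_n.
\end{equation}
Given a unit vector $\xi\in\R^N$, put $f(y):=\inf_{z\in\X_n}\big(\xi\cdot F(z)+\sfd(y,z)\big)$ for $y\in\X_n$. This function is $1$-Lipschitz and $0\le\xi\cdot F-f\le\eps_n$. We write
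\[
\xi\cdot u_n=\h_tf+\h_t(\xi\cdot F-f)
\]
and apply the first estimate in \eqref{eq:lip} to the first term and the second estimate to the second term. The resulting bound does not depend on $\xi$, which proves \eqref{eq:sharp}.

\step{Step 2: strong convergence of the push-forwards.}
Let $\varphi_n:=(1-\sfd(\cdot,x_n))^+$, $\varphi:=(1-\sfd(\cdot,0))^+$ and
\[
\nu_n:=(u_n)_*\big(\varphi_n\det A(u_n)\,\mm_n\big),\qquad\nu:=u_*\big(\varphi\,(\det Du)^2\LL^N\big).
\]
Since $\varphi_n\to\varphi$ uniformly and $A(u)=Du\,Du^T$, \eqref{eq:stab} gives $\nu_n\rightharpoonup\nu$.

The norms $\|F\|_{L^2(\mm_n)}$ are bounded. Hence, by \eqref{eq:lip}, \eqref{eq:boch} and polarization, Lemma \ref{le:bv} applies to $u_n$ with a constant $L$ independent of $n$. Thus $\nu_n=\rho_n\LL^N$ with $(\rho_n)$ bounded in $BV(\R^N)$. Moreover the $\rho_n$ are supported in the ball of radius $\|F\|_\infty$. By the compactness theorem in $BV$ \cite[Theorem 3.23]{AFP}, a subsequence of $(\rho_n)$ converges in $L^1$ and a.e.\ to the density $\rho$ of $\nu$.

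\step{Step 3: conclusion.}
The function $\rho_n$ vanishes a.e.\ outside the compact set $u_n(\bar B_1(x_n))$. Along the subsequence just chosen, Fatou's lemma for the indicator functions of the sets $\{\rho_n>0\}$ and \eqref{eq:sharp} give
\begin{equation}\label{eq:fatou}
\LL^N(\{\rho>0\})\le\liminf_{n\to\infty}\LL^N\big(u_n(\bar B_1(x_n))\big)\le e^{Nt}\lim_{n\to\infty}\HH^N(\bar B_1(x_n)).
\end{equation}
On $\R^N$ the heat flow is convolution with a Gaussian, and $F$ is the identity on $B_2(0)$. So $Du\to{\rm Id}$ uniformly on $B_1(0)$ as $t\downarrow0$. For small $t$, therefore, $u$ is a diffeomorphism of $B_1(0)$ onto its image, and on this image $\rho=(\varphi\det Du)\circ u^{-1}>0$. The left-hand side of \eqref{eq:fatou} is then $\int_{B_1(0)}\det Du\,\d\LL^N$, which tends to $\omega_N$ as $t\downarrow0$.
\end{proof}

\subsection{Euclidean blow-ups}\label{se:blow}

Here we show that every set of dimension larger than $N-1$ contains centres of almost Euclidean balls. By a \emph{tangent space} of $\X$ at $x$ we mean a pGH limit of $(\X,\sfd/r_j,x)$ for some $r_j\downarrow0$. By compactness, any tangent space of an $\RCD(K,N)$ space carries a measure that makes it $\RCD(0,N)$.

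\begin{lemma}[Lines in tangent spaces]\label{le:line}
Let $(\X,\sfd,\mm)$ be an $\RCD(K,N)$ space and $s>N-1$. Then for $\HH^s$-a.e.\ $x\in\X$ every tangent space at $x$ contains a line.
\end{lemma}

\begin{proof}
Fix $p\in\X$ and $R\ge2$. It is enough to consider points $x\in B_{R-1}(p)\setminus\{p\}$. For $k\ge1$ put $t_k:=1-k2^{-k}$ and
\[
D_k:=\big\{x\in B_{R-1}(p)\ :\ B_{2^{-k}}(x)\cap G_{t_k,R}(p)=\emptyset\big\}.
\]
With constants $C,c>0$ independent of $k$, \eqref{eq:mcp} gives $\mm(\bar B_R(p)\setminus G_{t_k,R}(p))\le Ck2^{-k}$, and the Bishop-Gromov inequality gives $\mm(B_{2^{-k}}(x))\ge c2^{-kN}$ for $x\in B_{R-1}(p)$. So a disjoint family of balls of radius $2^{-k}$ centred in $D_k$ has at most $(C/c)k2^{k(N-1)}$ members. Doubling the radii in a maximal such family gives a cover of $D_k$. As $\sum_kk2^{k(N-1-s)}<\infty$, the set of points lying in infinitely many $D_k$ is $\HH^s$-negligible.

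Let $x$ be outside this set and $\ell:=\sfd(p,x)>0$. For all large $k$ there is a geodesic $\gamma$ issuing from $p$ such that $y:=\gamma_{t_k}$ satisfies $\sfd(x,y)<2^{-k}\le\ell/2$. Since $\sfd(p,y)\ge\ell/2$, this geodesic continues on both sides of $y$ for a length at least $k2^{-k}\ell/2$. Thus, for $2^{-k}\le r<2^{1-k}$, the space $(\X,\sfd/r)$ contains a geodesic of length $k\ell/2$ whose midpoint is within distance $1$ of $x$. By the Arzel\`a-Ascoli theorem, these geodesics produce a line in any tangent space at $x$.
\end{proof}

We shall use three standard facts on Hausdorff measures, for $s>0$. The content $\HH^s_\infty$ has the same null sets as $\HH^s$. It is upper semicontinuous under Hausdorff convergence to a compact set, as one sees by using open covers. Finally, for an arbitrary set $E$,
\begin{equation}\label{eq:content}
\limsup_{r\downarrow0}r^{-s}\,\HH^s_\infty(E\cap\bar B_r(x))>0\qquad\text{for $\HH^s$-a.e.\ }x\in E,
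\end{equation}
see \cite[2.10.19(2)]{Fed}.

\begin{proposition}[Euclidean blow-ups along a set]\label{prop:blow}
Let $N\in\N$, let $(\X,\sfd,\mm)$ be an $\RCD(K,N)$ space and let $E\subset\X$ satisfy $\dim_\HH(E)>N-1$. Then there are $y_i\in E$ and $r_i\to0$ such that $(\X,\sfd/r_i,y_i)\to(\R^N,0)$ in the pGH sense.
\end{proposition}

\begin{proof}
We argue by induction on $N$. Choose $s>N-1$ with $\HH^s(E)>0$, and a point $x\in E$ at which both \eqref{eq:content} and the conclusion of Lemma \ref{le:line} hold. Take $\tau_j\downarrow0$ such that $\tau_j^{-s}\HH^s_\infty(E\cap\bar B_{\tau_j}(x))$ stays away from zero. Up to a subsequence, the spaces $(\X,\sfd/\tau_j,x)$ converge to a tangent space $\Y$, and the sets $E\cap\bar B_{\tau_j}(x)$ converge in the Hausdorff distance to a compact set $E_\infty\subset\Y$. By upper semicontinuity, $\HH^s_\infty(E_\infty)>0$.

The space $\Y$ contains a line, hence $\Y=\R\times\X'$. If $N=1$, then $\Y=\R$ and we are done.

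Otherwise $\X'$ is $\RCD(0,N-1)$. Let $E'$ be the projection of $E_\infty$ to $\X'$. Then
\[
s\le\dim_\HH(E_\infty)\le\dim_\HH(\R\times E')\le1+\dim_\HH(E'),
\]
the last inequality because $[0,1]\times U$ is covered by $O(1/\delta)$ sets of diameter $2\delta$ whenever ${\rm diam}\,U\le\delta\le1$. So $\dim_\HH(E')>N-2$, and the inductive hypothesis gives $z_i'\in E'$ and $\sigma_i\to0$ with $(\X',\sfd'/\sigma_i,z_i')\to(\R^{N-1},0)$. Choosing $z_i\in E_\infty$ that projects to $z_i'$, we have $(\Y,\sfd_\Y/\sigma_i,z_i)\to(\R^N,0)$.

Each $z_i$ is the limit, as $j\to\infty$, of points $y_{i,j}\in E$, and then $(\X,\sfd/(\sigma_i\tau_j),y_{i,j})\to(\Y,\sfd_\Y/\sigma_i,z_i)$. It remains to take $y_i:=y_{i,j(i)}$ and $r_i:=\sigma_i\tau_{j(i)}$ with $j(i)$ large enough.
\end{proof}

\section{Limits of Hausdorff measures}

\subsection{Continuity of $\HH^N$ and dimension gap}

The two propositions combine into the following statement, from which all the results in the introduction follow.

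\begin{theorem}[Convergence of $\HH^N$]\label{thm:main}
Let $(\X_n,\sfd_n,\mm_n)$ be $\RCD(K,N)$ spaces such that $(\X_n,x_n)\to(\X,x)$ in the pGH sense. Then:
\begin{itemize}
\item[i)] $\HH^N\restr{\X_n}\rightharpoonup\HH^N\restr\X$;
\item[ii)] if $\HH^N(\X)=0$, which is always the case for $N\notin\N$, then $\dim_\HH(\X)\le\lceil N\rceil-1$.
\end{itemize}
\end{theorem}

\begin{proof}
It suffices to prove $(i)$ along a subsequence of any given subsequence. So, after normalizing the measures, we may assume that $\mm_n\rightharpoonup\mm$, where $(\X,\sfd,\mm)$ is $\RCD(K,N)$. We take $K<0$ and denote by $\vartheta$ the density of $\mm$. In Steps 1--3 we assume that $N\in\N$.

\step{Step 1: upper bound.}
For $r>0$ put $w_{n,r}(y):=v(r)/\mm_n(B_r(y))$ on $\X_n$ and $w_r(y):=v(r)/\mm(B_r(y))$ on $\X$. By \eqref{eq:dens} and the Bishop-Gromov inequality,
\[
\HH^N\restr{\X_n}\le w_{n,r}\,\mm_n.
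\]
Spheres are $\mm$-negligible, so $w_r$ is continuous and $w_{n,r}(y_n)\to w_r(y)$ whenever $\X_n\ni y_n\to y$. Hence $w_{n,r}\mm_n\rightharpoonup w_r\mm$. Along a subsequence we then have $\HH^N\restr{\X_n}\rightharpoonup\mu$, where $\mu\le w_r\mm$ for every $r$. Since $w_r\downarrow1/\vartheta$ as $r\downarrow0$, we conclude that
\begin{equation}\label{eq:upper}
\mu=f\mm\qquad\text{with}\qquad0\le f\le1/\vartheta.
\end{equation}

\step{Step 2: lower bound.}
We claim that
\begin{equation}\label{eq:lower}
S:=\Big\{y\in\X\ :\ \limsup_{r\downarrow0}\frac{\mu(\bar B_r(y))}{\omega_Nr^N}<1\Big\}\qquad\text{satisfies}\qquad\dim_\HH(S)\le N-1.
\end{equation}
If not, then for some $\delta>0$ the set
\[
E:=\big\{y\in\X\ :\ \mu(\bar B_r(y))<(1-\delta)\omega_Nr^N\quad\forall r\in(0,\delta)\big\}
\]
has dimension larger than $N-1$, because $S$ is a countable union of such sets. Let $y_i\in E$ and $r_i\in(0,\delta)$ be given by Proposition \ref{prop:blow}, and pick $y_{i,n}\in\X_n$ converging to $y_i$ as $n\to\infty$. For fixed $i$ we have $(\X_n,\sfd_n/r_i,y_{i,n})\to(\X,\sfd/r_i,y_i)$ and
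\[
\limsup_{n\to\infty}\HH^N\big(\bar B^{\X_n}_{r_i}(y_{i,n})\big)\le\mu(\bar B_{r_i}(y_i))<(1-\delta)\omega_Nr_i^N.
\]
Taking $n=n(i)$ large enough, we obtain pointed $\RCD(r_i^2K,N)$ spaces which converge to $(\R^N,0)$ and whose closed unit balls have $\HH^N$ measure less than $(1-\delta)\omega_N$. This contradicts Proposition \ref{prop:vol}.

\step{Step 3: identification of the limit.}
By \eqref{eq:lower} we have $\HH^N(S)=0$, hence $\mm(S\cap\{\vartheta<\infty\})=0$ by \eqref{eq:dens}. As $\mm$ is locally doubling, the Lebesgue differentiation theorem gives
\[
f(y)\,\vartheta(y)=\lim_{r\downarrow0}\frac{\mu(\bar B_r(y))}{\omega_Nr^N}\ge1\qquad\text{for $\mm$-a.e.\ }y\in\{\vartheta<\infty\}.
\]
Together with \eqref{eq:upper}, this shows that $\mu=\mm/\vartheta$.

Now apply the same argument to the constant sequence $(\X,\sfd,\mm)$, for which the limit measure is $\HH^N\restr\X$. We get $\HH^N\restr\X=\mm/\vartheta$. Therefore $\mu=\HH^N\restr\X$, which is $(i)$.

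If $\HH^N(\X)=0$, then $\mu=0$ and $S=\X$, so that $(ii)$ is just \eqref{eq:lower}.

\step{Step 4: non-integer $N$.}
Let $N\notin\N$ and let $\Y$ be any $\RCD(K,N)$ space. By \eqref{eq:dens} the measure $\HH^N$ is locally finite on $\Y$, so $\HH^{\lceil N\rceil}(\Y)=0$. Since $\Y$ is also $\RCD(K,\lceil N\rceil)$, the integer case of $(ii)$, applied to a constant sequence, gives $\dim_\HH(\Y)\le\lceil N\rceil-1<N$. This proves $(ii)$, and shows that all the measures in $(i)$ vanish.
\end{proof}

Since $\HH^N\restr\X$ does not charge spheres, point $(i)$ implies that
\begin{equation}\label{eq:balls}
\lim_{n\to\infty}\HH^N(B_R^{\X_n}(x_n))=\lim_{n\to\infty}\HH^N(\bar B_R^{\X_n}(x_n))=\HH^N(\bar B_R^\X(x))\qquad\forall R>0.
\end{equation}

\begin{proof}[\bf Proof of Theorem \ref{thm:cont}]
Finiteness follows from \eqref{eq:dens}, and the case $R=0$ is trivial. Let the balls $\bar B_R^{\X_n}(x_n)$ converge to a ball $B$ in the Gromov-Hausdorff distance. Every subsequence has a further subsequence along which $(\X_n,x_n)$ converges to some $(\X,x)$. Then $B$ is isometric to $\bar B_R^\X(x)$, and \eqref{eq:balls} gives $\HH^N(\bar B_R^{\X_n}(x_n))\to\HH^N(B)$ along this subsequence. Hence the whole sequence converges to $\HH^N(B)$.
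\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:gap}]
Apply point $(ii)$ of Theorem \ref{thm:main} to the constant sequence, and recall that $\dim_\HH(\X)\le N$ because $\HH^N$ is locally finite.
\end{proof}

\subsection{Non-collapsed and collapsed convergence}

It remains to specialize to the case $\mm_n=\HH^N$.

\begin{proof}[\bf Proof of Theorem \ref{thm:stab}]
By \eqref{eq:balls} the limit $a$ exists and is finite. Since $\HH^N(\X_n)>0$, Theorem \ref{thm:gap} shows that $N$ is an integer.

\noindent{\bf (i)} Theorem \ref{thm:main} gives $\HH^N\restr{\X_n}\rightharpoonup\HH^N\restr\X$. If $a>0$, the normalized measures $\HH^N\restr{\X_n}/\HH^N(B_1(x_n))$ converge to $a^{-1}\HH^N\restr\X$. By the compactness statement, this measure has full support and makes $\X$ an $\RCD(K,N)$ space. The same is then true of $\HH^N\restr\X$, and the pmGH convergence follows.

\noindent{\bf (ii)} If $a=0$, the Bishop-Gromov inequality on $\X_n$ gives $\HH^N(B_R(x_n))\to0$ for every $R>0$. By \eqref{eq:balls} we have $\HH^N(\X)=0$, and point $(ii)$ of Theorem \ref{thm:main} gives $\dim_\HH(\X)\le N-1$.
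\end{proof}

\end{document}
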